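\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}

\title{The reduced effect of a single point scattering\\ to all orders in the mass ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the map $G\mapsto\Tr_2[(I\otimes\rho)S_\lambda^*(G\otimes I)S_\lambda]$, which describes a heavy quantum particle after one collision, via a point interaction, with a particle that is lighter by a factor $\lambda$. Clark approximated this map with third-order error in dimensions one and three. We expand it to every order in dimensions one, two and three, bound the error in operator norm, and determine the optimal position and momentum weights on $G$. In dimensions two and three the third-order bound needs no position weight. For every state $\rho$ with a Schwartz kernel, the expansion in dimension three contains only powers of $\lambda$. In dimension two logarithms appear, beginning with an explicit term of order $\lambda^6\log\lambda$.
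\end{abstract}

\section{Introduction}

Master equations for the decoherence of a massive particle in a gas are usually built from the effect of one collision~\cite{JZ,GF,HS}. When the gas particle is much lighter than the test particle, the leading term of this effect has been derived from the two-body Schr\"odinger equation in~\cite{DFT,AFFT,CCF,AHN}. For a point interaction, Clark~\cite{Clark} expanded the effect to second order in the mass ratio $\lambda$, and he applied the result to a Lindblad dynamics in~\cite{Clark2}. We know of no later improvement of his estimate. Here we extend it to dimension two and to all orders, and we find the optimal weights on the observable.

Let $n\in\{1,2,3\}$. Let $G$ be a bounded observable of the heavy particle on $L^2(\R^n)$, $\rho$ the density matrix of the light particle, and $S_\lambda$ the two-particle scattering operator. The problem is to bound the error in
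\begin{equation}\label{Exp}
\Phi_\lambda(G):=\Tr_2[(I\otimes\rho)S_\lambda^*(G\otimes I)S_\lambda]=G+\sum_{j=1}^N\lambda^jM_j(G)+\epsilon_N(G,\lambda).
\end{equation}
Write $X,P=-i\nabla_X$ and $x,p=-i\nabla_x$ for the position and momentum of the heavy and the light particle. The main theorem of~\cite{Clark} is the bound $\|\epsilon_2(G,\lambda)\|\le C\lambda^3\|\rho\|_{wtn}\|G\|_{wn}$ for $n=1,3$. The norm $\|G\|_{wn}$ contains three powers of $P$ and the position weights $\||X|G\|$ and $\|X_iP_jG\|$, on both sides of $G$. Dimension two was left open.

Our norms are as follows. Put $\jb{y}=(1+|y|^2)^{1/2}$. For $N\ge2$ let
\[
r=\max(N-n,0),\qquad w_N(P)=\begin{cases}\jb P^N\log(2+|P|),&n=1,\\ \jb P^N,&n=2,3,\end{cases}
\]
and define
\begin{equation}\label{Gnorm}
\|G\|_N=[G]_N+[G^*]_N,\qquad [G]_N=\|w_N(P)G\|+\sum_{|b|+|b'|\le N-1}\|\jb X^rP^bGP^{b'}\|.
\end{equation}
Here $b,b'$ are multi-indices, and for $n=1$ only the terms with $b\ge b'$ are included. Products with unbounded operators are understood as quadratic forms. For the state we use
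\[
\|\rho\|_{1,N}=\sum_{|a|\le N-1}\Tr[v_{|a|}\,x^a\rho x^a\,v_{|a|}]+\sum_{|a|=N}\|v_N\ad_x^a\rho\|_1,
\]
where $\ad_x^a$ is the iterated commutator with the components of $x$ and, for $l<N$,
\[
\begin{array}{lll}
v_l=|p|^{l-N}+\jb p^{N-2},& v_N=|p|^{-1}+\jb p^{N-1}&\text{if }n=1,\\[1mm]
v_l=\jb p^{N},& v_N=\jb p^{N+n-2}&\text{if }n=2,3.
\end{array}
\]

Our main result, Theorem~\ref{Main}, is the bound
\begin{equation}\label{MainIneq}
\|\epsilon_N(G,\lambda)\|\le C_\rho\,\lambda^{N+1}\|G\|_N .
\end{equation}
It holds with $C_\rho=C\|\rho\|_{1,N}$ for all $N$ when $n=1$, and for $N\le n$ otherwise. For every $\rho$ with a Schwartz kernel it holds for all $N$ when $n=3$, and for $N\le4$ when $n=2$. This last range cannot be extended, because a term of order $\lambda^6\log\lambda$ is present whenever the momentum density of $\rho$ is nonzero at the origin. Once logarithms are admitted, the expansion in dimension two continues to all orders. Theorem~\ref{Sharp} gives a lower bound that matches the weights in~\eqref{Gnorm}, including the logarithm for $n=1$.

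For $N=2$ and $n=2,3$ the result reads
\[
\|\epsilon_2(G,\lambda)\|\le C\lambda^3\|\rho\|_{1,2}\big(\|\jb P^2G\|+\|G\jb P^2\|\big).
\]
For $n=1,3$ the norm $\|G\|_2$ is strictly weaker than $\|G\|_{wn}$. The norm $\|\rho\|_{1,2}$ is bounded by a multiple of $\|\rho\|_{wtn}+\sum_{i,j}\||p|^n[x_i,[x_j,\rho]]\|_1$. The added term is absent from the statement of~\cite[Theorem 4.2]{Clark}, but it is used in the first estimate of the proof there. As in~\cite{Clark}, the state must vanish at zero momentum when $n=1$. Proposition~\ref{Infra} shows that such a hypothesis cannot be dropped, although we do not claim that our conditions on $\rho$ are minimal.

We use the parametrization of~\cite{Clark} for the point interaction; see~\cite{Solvable} for its construction. The operator $S_\lambda$ conserves the total momentum. In the relative momentum $q=(p-\lambda P)/(1+\lambda)$ it multiplies rotation-invariant functions by $1+s_\lambda(|q|)$ and fixes their orthogonal complement. The three formulas for $s_\lambda$ in~\cite{Clark} can be written together as
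\begin{equation}\label{Coeff}
s_\lambda(k)=\frac{-i\lambda ck^{n-2}}{1+\lambda\zeta(k)},\qquad \zeta(k)=1+\tfrac i2ck^{n-2}+\Lambda(k),\qquad \Lambda(k)=\delta_{n,2}\,\ell_0\big(\gamma+\log\tfrac k2\big).
\end{equation}
Here $\gamma$ is Euler's constant, and $c=\alpha_0,\ \pi\ell_0,\ 2\ell_0$ for $n=1,2,3$, with fixed $\alpha_0,\ell_0>0$.

The first two coefficients have the Lindblad-type form found in~\cite{Clark}:
\begin{equation}\label{Lind}
M_1(G)=i[V_1,G],\qquad M_2(G)=i\big[V_2+\tfrac12\{\vec A,P\},G\big]+\varphi(G)-\tfrac12\{\varphi(I),G\}.
\end{equation}
To describe them, let $\eta(p,p')$ denote the momentum kernel of an operator $\eta$, let $\nabla_T=\nabla_p+\nabla_{p'}$, and set
\[
\cV[h,\eta]=\int_{O(n)}d\sigma\int_{\R^n}dp\;h(|p|)\,\eta(p,\sigma p)\,e^{iX\cdot(p-\sigma p)}
\]
with normalized Haar measure $d\sigma$. Then
\[
V_1=c\,\cV[k^{n-2},\rho],\qquad \vec A=c\,\cV[k^{n-2},\nabla_T\rho],\qquad V_2=-c\,\cV[\Lambda,\rho],
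\]
and $\varphi(G)=\xi_1^*G\xi_1$ with $\xi_1$ as in~\eqref{xij}. In particular $V_2=0$ for $n=1,3$. (The expression for $V_2$ in the arXiv version of~\cite{Clark} equals $-2(n-1)V_1$, so for $n=3$ it has to be replaced by zero.)

Two difficulties have to be overcome. The first is the recoil, which places $\lambda$ inside the singular argument of $s_\lambda$. We remove it by a shear of phase space. The operator $S_\lambda$ then becomes scattering from a fixed center, and $G$ is translated by a small multiple of the position of the light particle. The second difficulty is that expanding this translation produces moments of the scattered wave. That wave has squared norm of order $|X|^{1-n}$ and extends to distances of order $|X|$, which accounts for the exponent $N-n$. It also has a power-law tail, caused by the singularity of $s_\lambda$ at $k=0$, and this tail produces the logarithms.

Linear changes of variables that freeze the heavy particle are standard in the small-mass-ratio literature cited above. The splitting in~\eqref{Exact} and the treatment of its linear terms through $\nabla_T\rho$ and the Cauchy--Schwarz inequality follow~\cite{Clark}. Our treatment of the tail is a version of the singular asymptotics lemma of Br\"uning and Seeley~\cite{BS}, which we prove in the form needed.

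Section~\ref{SecExact} contains the exact formula for $\Phi_\lambda$. In Section~\ref{SecState} we expand the scattered state, and in Section~\ref{SecShift} the translated observable. The main theorem is proved in Section~\ref{SecMain} and the lower bounds in Section~\ref{SecSharp}. The appendices contain two auxiliary inequalities and the derivation of~\eqref{Lind}.

\section{An exact expression for a single scattering}\label{SecExact}

Operators of either particle are identified with their extensions to the two-particle space. We put
\[
K=P+p,\qquad \mu=\frac{\lambda}{1+\lambda},\qquad H_z=e^{-iz\cdot P}He^{iz\cdot P}
\]
for a heavy-particle operator $H$. Write $\rho=\sum_j|f_j\rangle\langle f_j|$, and regard $f=(f_j)$ as a single function of $p$ with values in $\ell^2$. Then
\[
\langle u',\Phi_\lambda(G)u\rangle=\langle S_\lambda(u'\otimes f),GS_\lambda(u\otimes f)\rangle,\qquad \|v\,\partial^af\|^2=\Tr[v\,x^a\rho x^a\,v].
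\]
In particular $f$ is a Schwartz function if $\rho$ has a Schwartz kernel.

For $\sigma\in O(n)$ we always write $p'=\sigma p$ and $P'=K-p'$. The orthogonal projection $(\Pi\psi)(P,p)=\int\psi(P',p')\,d\sigma$ commutes with $K$ and $|p|$. Since $P\cdot X+p\cdot x=K\cdot X+p\cdot(x-X)$, its form in the position representation is
\begin{equation}\label{PiPos}
(\Pi\psi)(X,x)=\int\psi\big(X,X+\sigma(x-X)\big)\,d\sigma .
\end{equation}

\begin{proposition}\label{PropExact}
Define $\xi_\lambda u=\Pi\big[u(P)\,s_\lambda(|p|)f(p+\lambda K)\big]$ and
\begin{equation}\label{Bform}
\langle u',B_\lambda u\rangle=\int d\sigma\,dP\,dp\;\overline{u'(P')}\,u(P)\;s_\lambda(|p|)\,\rho(p+\lambda K,p'+\lambda K).
\end{equation}
Then
\begin{equation}\label{Exact}
\Phi_\lambda(G)=G+(1+\lambda)^n\big(B_\lambda^*G+GB_\lambda+\xi_\lambda^*G_{\mu x}\,\xi_\lambda\big).
\end{equation}
\end{proposition}

\begin{proof}
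The operator $(U\psi)(P,p)=(1+\lambda)^{n/2}\psi(P,p+\lambda K)$ is unitary. The point $(P,p+\lambda K)$ has total momentum $(1+\lambda)K$ and relative momentum $p$. Hence $S_\lambda=U^*(I+s_\lambda(|p|)\Pi)U$. Moreover, $U$ is the product of $e^{-i\mu x\cdot P}$ and a dilation of the light particle, so $UGU^*=G_{\mu x}$. Inserting both identities in the matrix element of $\Phi_\lambda(G)$ gives the four terms of~\eqref{Exact}.
\end{proof}

The kernel of a trace class operator $\sum_j|\alpha_j\rangle\langle\beta_j|$ is evaluated at $(p+tK,p'+tK)$ through the formula $\sum_j\alpha_j\bar\beta_j$. This defines a continuous linear map from the trace class to $L^1_{\rm loc}(dP\,dp)$. The kernel of $\ad_x^a\rho$ is $i^{|a|}\partial_T^a\rho$. Thus Taylor's formula of order $N$ for $t\mapsto\rho(p+tK,p'+tK)$ holds almost everywhere when $\|\rho\|_{1,N}<\infty$, as one sees by approximating $\rho$ with $\chi(\varepsilon x)\rho\chi(\varepsilon x)$, $\chi\in C_c^\infty$.

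\section{Expanding the scattered state}\label{SecState}

In this section and the next, $0<\lambda\le10^{-2}$ and $\cN=\|\rho\|_{1,N}<\infty$. For $\nu\ge1$ let $h_\nu=-ick^{n-2}(-\zeta)^{\nu-1}$, so that
\[
s_\lambda-\sum_{\nu\le j}\lambda^\nu h_\nu=\frac{\lambda^{j+1}h_{j+1}}{1+\lambda\zeta}.
\]
For $n=1,3$ we have $|1+\lambda\zeta|\ge1$. For $n=2$ we have $|1+\lambda\zeta|\ge\lambda c/2$, and therefore
\[
|1+\lambda\zeta|^{-1}\le1+\lambda|\zeta|\,|1+\lambda\zeta|^{-1}\le1+2|\zeta|/c .
\]
Put $\eta_\nu=k^{-1}+k^{-\nu}$, $\jb{\log k}^\nu$ or $\jb k^\nu$, according as $n=1,2$ or $3$. Then
\begin{equation}\label{sRem}
|s_\lambda|\le2,\qquad |h_\nu|\le C\eta_\nu,\qquad \Big|s_\lambda-\sum_{\nu\le j}\lambda^\nu h_\nu\Big|\le C\lambda^{j+1}\eta_{j+1}\quad(j\ge0).
\end{equation}
All these functions are evaluated at $k=|p|$. The formal Taylor coefficients of $\xi_\lambda$ are
\begin{equation}\label{xij}
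\xi_ju=\sum_{\nu+|a|=j}\frac1{a!}\,K^a\,\Pi\big(u\otimes h_\nu\,\partial^af\big).
\end{equation}
Likewise, $B_j$ is defined by~\eqref{Bform} with $s_\lambda\rho$ replaced by $\sum_{\nu+|a|=j}h_\nu K^a\partial_T^a\rho(p,p')/a!$. Let $\cR_j=\xi_\lambda-\sum_{k=1}^j\lambda^k\xi_k$.

\begin{proposition}\label{PropState}
\begin{enumerate}
\item $\|\jb P^{1-j}\xi_j\|\le C\cN^{1/2}$ for $1\le j<N$, and $\|\jb P^{-j-1/2}\cR_j\|\le C\lambda^{j+1}\cN^{1/2}$ for $0\le j<N$.
\item $\|\jb P^{1-j}B_j\|\le C\cN$ for $1\le j\le N$, and $\|w_N(P)^{-1}(B_\lambda-\sum_{j\le N}\lambda^jB_j)\|\le C\lambda^{N+1}\cN$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a function $\alpha(P,p)\ge0$ \emph{admissible} if $\sup_P\|\alpha(P,\cdot)\|_{L^2}\le C\cN^{1/2}$. The map $(P,p)\mapsto(P',p')$ preserves Lebesgue measure, so the Cauchy--Schwarz inequality gives two rules for admissible $\alpha,\beta$.
\begin{itemize}
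\item If $|F(P,p)|\le\jb{P'}^\kappa\alpha(P,p)$ for all $\sigma$, then $u\mapsto\jb P^{-\kappa}\Pi[uF]$ has norm at most $C\cN^{1/2}$.
\item If $s_\lambda\rho$ in~\eqref{Bform} is replaced by a function bounded by $\alpha(P,p)\beta(P',p')$, then the resulting operator has norm at most $C\cN$.
\end{itemize}
Both rules extend to finite sums and to averages of such bounds.

Let $\theta=1+\delta_{n,2}1_{|p|\le1}\big|\log|p|\big|^{N+1}$. For $0\le t\le\lambda$ and $l\le N-1$, the function $(v_l|\nabla^lf|)(p+tK)$ is admissible. If $l\le N-2$, it remains admissible after multiplication by $\theta$, since $H^1(\R^2)\subset L^4(\R^2)$. Checking $|p|\le1$ and $|p|>1$ separately gives
\begin{equation}\label{Weights}
\begin{aligned}
|h_1|\jb p^l&\le Cv_l&&(l\le N),\\
\eta_\nu\jb p^l&\le C\theta v_l&&(\nu+l\le N),\\
\eta_\nu\jb p^l&\le C\theta v_{l_1}v_{l_2}&&(\nu+l\le N+1,\ l=l_1+l_2\le N-1).
\end{aligned}
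\end{equation}
We also have
\begin{equation}\label{Leib}
|K|\le\jb{P'}\jb p,\qquad |\nabla_T^l\rho(p,p')|\le C\sum_{l_1+l_2=l}|\nabla^{l_1}f(p)|\,|\nabla^{l_2}f(p')|\quad(l\le N-1).
\end{equation}
In~\eqref{Leib} the smaller of $l_1,l_2$ is at most $N-2$, and we attach $\theta$ to that factor. The bounds on $\xi_j$ and $B_j$ now follow from the two rules.

For the remainders, put $\varrho(p)=|p|$ if $n=1$ and $\varrho(p)=\jb p$ if $n=2,3$. We treat two regions separately.

\smallskip\noindent\textbf{The region $\varrho(p)\ge4\lambda\jb P$.}
Here $|tK|\le\varrho(p)/2$ for $0\le t\le\lambda$. Each $v_l$ therefore takes comparable values at $p$, $p+tK$ and $p'+tK$. The function that defines $\cR_j$ is
\[
\Big(s_\lambda-\sum_{\nu\le j}\lambda^\nu h_\nu\Big)f(p+\lambda K)+\sum_{\nu=1}^j\lambda^\nu h_\nu\,\mathcal T_{j+1-\nu},
\]
where $\mathcal T_l$ is the Taylor remainder of order $l$ of $f(p+\lambda K)$. It satisfies
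\[
|\mathcal T_l|\le C\lambda^l\jb{P'}^l\jb p^l\int_0^1|\nabla^lf(p+t\lambda K)|\,dt .
\]
Use the first line of~\eqref{Weights} for the term $\nu=1$. Use~\eqref{sRem} and the second line for the other terms, in which $l\le N-2$. Each term is then at most $\lambda^{j+1}\jb{P'}^j$ times an admissible function.

For part 2 we use the same decomposition with $j=N$ and with $\rho(p+\lambda K,p'+\lambda K)$ in place of $f(p+\lambda K)$. The terms with at most $N-1$ derivatives are covered by~\eqref{Leib} and the third line of~\eqref{Weights}. The remaining term has $\nu=1$ and $l=N$. A singular value decomposition gives $v_N(p)|\partial_T^a\rho(p,p')|\le\alpha(p)\beta(p')$ for $|a|=N$, with $\|\alpha\|,\|\beta\|\le\cN^{1/2}$. So the first line of~\eqref{Weights} applies. In all terms the power of $\jb{P'}$ is at most $N$.

\smallskip\noindent\textbf{The region $\varrho(p)<4\lambda\jb P$.}
Here $|p|\le\jb P/25$, so $\jb{P'}$ is comparable to $\jb P$ and $|K|\le C\jb P$. We bound the function and its Taylor terms separately. A Taylor term in part 1 is $\lambda^{\nu+l}h_\nu K^a\partial^af(p)$, with $l=|a|$ and $\nu+l\le j$. Multiplying it by $(4\lambda\jb P/\varrho)^{j+1-\nu-l}\ge1$ bounds it by
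\[
C\lambda^{j+1}\jb P^j\,\eta_{j+1-l}\,|\nabla^lf(p)|,
\]
to which~\eqref{Weights} applies. The Taylor terms in part 2 are handled in the same way with $j=N$.

It remains to bound $s_\lambda f$ and $s_\lambda\rho$ at the shifted points. If $n=2,3$, then $4\lambda\jb P\ge1$ and
\[
|s_\lambda|\le C\theta\min(1,\lambda\jb p)\le C\theta\min(1,\lambda^2\jb P).
\]
This is at most $C\theta\lambda^{j+1}\jb P^{j+1/2}$, and also at most $C\theta\lambda^{N+1}\jb P^N$, as required.

If $n=1$, then $f\in H^1$ and $f(0)=0$. Integrating $f'$ from $0$ gives $|f(p)|\le C\cN^{1/2}|p|^{N-1/2}$. Since $f$ is bounded, the same holds with any exponent in $[0,N-\frac12]$. The shifted points have size $O(\lambda\jb P)$, and $|s_\lambda|\le C\lambda/(|p|+\lambda)$. Hence
\[
\int|s_\lambda|^2dp\le C\lambda,\qquad \int_{|p|\le C\lambda\jb P}|s_\lambda|\,dp\le C\lambda\log(2+|P|).
\]
The first inequality and the exponent $j+\frac12$ give part 1. For part 2, take the exponent $N/2$ for both factors of $\rho$. Then $|s_\lambda\rho|\le C\lambda^{N+1}w_N(P')\alpha(P,p)\alpha(P',p')$, where
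\[
\alpha^2=\cN\,|s_\lambda|\,1_{|p|\le C\lambda\jb P}\big/\big(\lambda\log(2+|P|)\big).
\]
The second inequality shows that $\alpha$ is admissible.
\end{proof}

\section{Expanding the translated observable}\label{SecShift}

Let $g\in L^2(\R^n;\ell^2)$ be given in the position representation, and let $\phi$ be a polynomial in the entries of $\sigma$. We call
\[
m(X,x)=\int\phi(\sigma)\,g\big(X+\sigma(x-X)\big)\,d\sigma
\]
an \emph{amplitude} of $g$. It satisfies $\sup_X\|m(X,\cdot)\|\le C\|g\|$. Expand $K^a=(P-i\nabla_x)^a$ in~\eqref{xij} and use~\eqref{PiPos}. This shows that $\xi_j$ is a finite linear combination of operators $u\mapsto P^b[m(X,x)u(X)]$, where $m$ is an amplitude of the function with momentum representation
\begin{equation}\label{gdef}
g=p^{b'}h_\nu\,\partial^af,\qquad |b|+|b'|\le|a|=j-\nu .
\end{equation}

Fix $j_1,j_2\ge1$ with $J:=N+1-j_1-j_2\ge1$. Then $\xi_{j_1}^*G_{\mu x}\xi_{j_2}$ is a linear combination of weak integrals
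\[
I(\mu)=\int m_1(X,x)^*H_{\mu x}\,m_2(X,x)\,dx,\qquad H=P^{b_1}GP^{b_2},\quad |b_1|+|b_2|\le j_1+j_2-2 .
\]
Each derivative of $H_z$ in $z$ adds one commutator with $P$. The derivatives of order at most $J$ are therefore combinations of the operators $(P^bGP^{b'})_z$ with $|b|+|b'|\le N-1$. Taylor's formula of order $J$ expresses $I(\mu)$ through the quantities
\[
T_a(H',t)=\int m_1(X,x)^*\,x^aH'_{tx}\,m_2(X,x)\,dx,\qquad |a|\le J,\quad 0\le t\le\mu,
\]
with $H'=P^bGP^{b'}$. We split $m=m^{\rm near}+m^{\rm far}$, where $m^{\rm far}=m\,1_{|x|>4\jb X}$.

\begin{lemma}\label{Moments}
Let $k=|a|$, $r_k=\max(k-n+1,0)$ and $0\le t\le10^{-2}$. Write $T=T_a(H',t)$.
\begin{enumerate}
\item If $k\le n-1$, then $\|T\|\le C\|H'\|\,\|\jb x^kg_1\|\,\|\jb x^kg_2\|$.
\item If $m_1$ is replaced by $m_1^{\rm far}$, then $\|T\|\le C\|H'\|\,\|\jb x^kg_1\|\,\|g_2\|$.
\item If $m_1$ is replaced by $m_1^{\rm near}$, then $\|T\|\le C\|\jb X^{r_k}H'\|\,\|\jb x^\beta g_1\|\,\|\jb x^\beta g_2\|$. Here $\beta>\frac{n-1}2$ is arbitrary, and $\beta=0$ is allowed for $n=1$.
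\end{enumerate}
The same bounds hold with $m_2$ replaced by its near or far part, and with the two sides exchanged.
\end{lemma}

\begin{proof}
For part 1, place $|x|^{k/2}$ on each amplitude and apply Lemma~\ref{Sphere}. For part 2, note that $|X+\sigma(x-X)|\ge|x|/2$ when $|x|>4\jb X$. For part 3, $|x|\le4\jb X$ implies $\jb x\le C\jb{X-tx}$, and
\[
\jb{X-tx}^{r_k}H'_{tx}=\big(\jb X^{r_k}H'\big)_{tx}.
\]
This absorbs $r_k$ powers of $|x|$. At most $n-1$ powers remain. We divide them equally between the amplitudes and apply Lemma~\ref{Sphere} if $n\ge2$.
\end{proof}

\begin{proposition}\label{PropShift}
\begin{enumerate}
\item If $n=1$ or $N\le n$, then $\xi_{j_1}^*G_{\mu x}\xi_{j_2}$ equals a polynomial in $\mu$ of degree less than $J$, up to an error $O(\mu^J)$. The coefficients and the error constant are at most $C\cN\|G\|_N$.
\item If $\rho$ has a Schwartz kernel and $n=3$, the same holds with the bound $C_\rho\|G\|_N$.
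\item If $\rho$ has a Schwartz kernel and $n=2$, the conclusion of part 2 holds when $\min(j_1,j_2,J)=1$. Otherwise it holds after adding terms $\mu^j\log^k\mu$ with $2\le j<J$ and $k\le j_1+j_2-3$, and the error is $O(\mu^J|\log\mu|^{j_1+j_2-3})$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Part 1.} We first check that $\|\jb x^Jg\|\le C\cN^{1/2}$ for the functions~\eqref{gdef} with $j+J\le N$. This is a bound on their $H^J$ norm in the variable $p$.

For $N=2$ and $n=2,3$, the function is a multiple of $f$ or $|p|f$, and $J=1$. For $N=n=3$, we need $|p|f\in H^2$ and $h_2f,\ p^{b'}|p|\,\partial^af\in H^1$, where $|b'|\le|a|=1$. All these follow from the definition of $\cN$ and Hardy's inequality $\||p|^{-1}f\|\le2\|\nabla f\|$ in $\R^3$.

For $n=1$, Leibniz' rule and $\nu+a+J\le N$ give, for $l\le J$ and $p\ne0$,
\[
|g^{(l)}(p)|\le C\min(1,|p|)^{J-l}\sum_{l'\le N-1}v_{l'}(p)\,|f^{(l')}(p)| .
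\]
Thus $g,\dots,g^{(J-1)}$ have zero limits at $p=0$, and $g\in H^J(\R)$ with the required bound.

If $N\le n$, then $J\le n-1$, and part 1 of Lemma~\ref{Moments} bounds the Taylor coefficients and the remainder. If $n=1$, then $r_J=J\le r$, and we use parts 2 and 3 of the lemma. For $H'=P^bGP^{b'}$ we split the left amplitude when $b\ge b'$ and the right amplitude otherwise.

\smallskip\noindent\textbf{Parts 2 and 3.} We proceed in four steps.

\smallskip\noindent\emph{Step 1: the tail of an amplitude.}
In position space $g=\check h*g_0$, where $g_0$ is a Schwartz function and $\check h$ is a constant multiple of the inverse Fourier transform of $h_\nu(|p|)$. Away from the origin, $\check h$ has the following standard form~\cite{GS}. For $n=3$ it is a linear combination of $|x|^{-4},|x|^{-6},\dots$. For $n=2$ it is $|x|^{-2}$ times a polynomial in $\log|x|$ of degree at most $\nu-2$, and it vanishes if $\nu=1$. Put $d_0=4$ for $n=3$ and $d_0=2$ for $n=2$. In error terms, $\mathcal L$ denotes some power of $\log|x|$.

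Let $|x|>4$ and $|w|\le|x|/2$. Cutting off $g_0(y)$ smoothly to $|y|\le|x|/4$ changes $g(x+w)$ by $O(|x|^{-\infty})$, since $\check h$ is tempered. Taylor expansion of $\check h(x+w-y)$ about $x$ then gives, for every $l\ge0$,
\[
g(x+w)=\sum_{|a|<l}\frac{\partial^a\check h(x)}{a!}\int(w-y)^ag_0(y)\,dy+O\big(\jb w^l|x|^{-d_0-l}\mathcal L\big).
\]
In particular $\jb x^\beta g\in L^2$ for some $\beta>\frac{n-1}2$. Replace $x$ by $\sigma x$, take $w=X-\sigma X$, and integrate over $\sigma$. For every $l_*\ge d_0$ we obtain
\begin{equation}\label{Tail}
m^{\rm far}(X,x)=\sum_{d_0\le l<l_*}m^{(l)}(X,x)+O\big(\jb X^{l_*-d_0}|x|^{-l_*}\mathcal L\big).
\end{equation}
Here $m^{(l)}$ is a polynomial in $X$ of degree at most $l-d_0$. Its coefficients are sums of terms $|x|^{-l}\log^k|x|$ times smooth functions of $x/|x|$. For $n=2$ we have $k\le\nu-2$. For $n=3$ we have $k=0$ and $m^{(l)}(X,-x)=(-1)^lm^{(l)}(X,x)$. Formula~\eqref{Tail} holds for all $X$ and all $|x|>4$: when $4\jb X\ge|x|$, its left side vanishes and each $m^{(l)}$ obeys the error bound.

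Since $r_J\le r$, part 3 of Lemma~\ref{Moments} expands every contribution to $I(\mu)$ that contains a near part. We are left with
\[
\int_{|x|>4}F(x,\mu x)\,dx,\qquad F(x,z)=m_1^{\rm far}(X,x)^*H_z\,m_2^{\rm far}(X,x).
\]

\smallskip\noindent\emph{Step 2: removing a rapidly decaying part.}
Let $d=2d_0$ and $l_*=\max(d,J+n+1)$. Since $J\le N-1$, we have $l_*-d\le r$. By~\eqref{Heinz} and $\jb X\le C\jb z\jb{X-z}$,
\[
\|\jb X^{r'}\,\partial_z^aH_z\,\jb X^{r''}\|\le C\jb z^{r'+r''}\|G\|_N\qquad(|a|\le J,\ r',r''\ge0,\ r'+r''\le r).
\]
From now on we normalize $\|G\|_N=1$. Multiplying the expansions~\eqref{Tail} gives
\[
F=\sum_{d\le l<l_*}F_l+E,\qquad F_l=\sum_{l_1+l_2=l}m_1^{(l_1)*}H_z\,m_2^{(l_2)},
\]
where, for $|a|\le J$,
\[
\|\partial_z^aF_l\|\le C|x|^{-l}\jb z^{l-d}\mathcal L,\qquad \|\partial_z^aE\|\le C|x|^{-l_*}\jb z^{l_*-d}\mathcal L .
\]
Subtract from $E(x,\mu x)$ its Taylor polynomial in $\mu$ of degree $J-1$. The coefficients of this polynomial are integrable in $x$. For $|x|\le1/\mu$ the difference is $O(\mu^J|x|^{J-l_*}\mathcal L)$, whose integral is $O(\mu^J)$. For $|x|>1/\mu$ the difference is at most
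\[
C|x|^{-l_*}\mathcal L\,\big((\mu|x|)^{l_*-d}+(\mu|x|)^{J-1}\big).
\]
As $d>n$, this integrates to $\mu^{l_*-n}$ times a power of $|\log\mu|$, which is $O(\mu^J)$. So $E$ contributes a polynomial and an error $O(\mu^J)$.

\smallskip\noindent\emph{Step 3: the homogeneous terms.}
Let $d\le l\le J+n$. Write $F_l(x,z)=|x|^{-l}\sum_k\log^k|x|\,F_{l,k}(x/|x|,z)$, and put $\Gamma_{l,k}(t)=\int_{S^{n-1}}F_{l,k}(\omega,t\omega)\,d\omega$. This function is weakly $C^J$ on $\R$, and it and its derivatives are $O(\jb t^{l-d})$. We have
\begin{equation}\label{Polar}
\int_{|x|>4}F_l(x,\mu x)\,dx=\mu^{l-n}\sum_k\int_{4\mu}^\infty t^{n-1-l}\log^k(t/\mu)\,\Gamma_{l,k}(t)\,dt .
\end{equation}
The range $t\ge1$ gives $\mu^{l-n}$ times a polynomial in $\log\mu$ of degree at most $k$. On $[4\mu,1]$ write
\[
\Gamma_{l,k}(t)=\sum_{j<J}\Gamma_{l,k}^{(j)}(0)\,t^j/j!+\widetilde\Gamma(t),\qquad \widetilde\Gamma(t)=O(t^J).
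\]
The monomial $t^j$ contributes $\mu^j\int_4^{1/\mu}s^{n-1-l+j}\log^ks\,ds$. If $j\ne l-n$, this is a multiple of $\mu^j$ plus $\mu^{l-n}$ times a polynomial in $\log\mu$ of degree $k$. If $j=l-n$, it is $\mu^{l-n}$ times a polynomial of degree $k+1$.

If $l<J+n$, we extend the integral of $\widetilde\Gamma$ down to $t=0$ at a cost $O(\mu^J)$. It then gives $\mu^{l-n}$ times a polynomial in $\log\mu$ of degree at most $k$. If $l=J+n$, it contributes $O(\mu^J|\log\mu|^{k+1})$.

For $n=2$, the terms $F_l$ occur only if both amplitudes have $\nu\ge2$ and $4\le l\le J+2$. In that case $j_1,j_2,J\ge2$ and $k\le j_1+j_2-4$. This proves part 3.

\smallskip\noindent\emph{Step 4: cancellation of the logarithms for $n=3$.}
Here $k=0$, and the parity in Step 1 gives $\Gamma_{l,0}(-t)=(-1)^l\Gamma_{l,0}(t)$. Hence $\Gamma_{l,0}^{(l-3)}(0)=0$, and the monomials produce no logarithm.

It remains to consider $\widetilde\Gamma$ for $l=J+3$. Then $F_l$ carries at most $J-5$ powers of $X$, and $J-5<r$. Let $H'=P^bGP^{b'}$ with $|b|+|b'|\le N-1$, and let $|z|\le1$. By~\eqref{Mom} below, $\|H'_z-H'\|\le C|z|$. Also $\|\jb X^{r'}(H'_z-H')\jb X^{r''}\|\le C$ for $r'+r''\le r$. The second inequality in~\eqref{Heinz} then gives
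\[
\|\jb X^{r'}(H'_z-H')\jb X^{r''}\|\le C|z|^\delta\quad\text{for }r'+r''\le J-5,\qquad \delta=1-\tfrac{J-5}r>0 .
\]
Since $\Gamma^{(J)}_{l,0}(0)=0$, we conclude that $\widetilde\Gamma(t)=O(t^{J+\delta})$. Its contribution to~\eqref{Polar} is therefore $O(\mu^J)$. This proves part 2.
\end{proof}

\section{Reduced Born expansion to all orders}\label{SecMain}

\begin{theorem}\label{Main}
Let $N\ge2$ and $\|G\|_N<\infty$. The expansion~\eqref{Exp} holds in the following sense, with coefficients that are linear in $G$ and independent of $N$.
\begin{enumerate}
\item Suppose that $n=1$ or $N\le n$. There is a constant $C$, depending only on $n$, $N$ and $c$, such that for all density matrices with $\|\rho\|_{1,N}<\infty$ and all $\lambda\ge0$,
\[
\|\epsilon_N(G,\lambda)\|\le C\lambda^{N+1}\|\rho\|_{1,N}\|G\|_N .
\]
\item Suppose that $\rho$ has a Schwartz kernel, and that $n=3$, or $n=2$ and $N\le4$. Then~\eqref{MainIneq} holds for all $\lambda\ge0$, with $C_\rho$ independent of $G$.
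\item Suppose that $\rho$ has a Schwartz kernel, $n=2$ and $N\ge5$. Then for $0<\lambda\le\frac12$,
\[
\Big\|\epsilon_N(G,\lambda)-\sum_{j=6}^N\sum_{k=1}^{j-5}\lambda^j(\log\lambda)^kM_{j,k}(G)\Big\|\le C_\rho\lambda^{N+1}|\log\lambda|^{N-4}\|G\|_N ,
\]
and the first logarithmic coefficient is
\[
M_{6,1}(G)=\frac{\pi^3\ell_0^4}2\,\rho(0,0)\sum_{j=1}^2[P_j,[P_j,G]].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let first $\lambda\le10^{-2}$, and use~\eqref{Exact}. Part 2 of Proposition~\ref{PropState} expands $GB_\lambda$ and $B_\lambda^*G$ with errors at most $C\lambda^{N+1}\cN\|G\|_N$. For the remaining term,
\[
\xi_\lambda^*G_{\mu x}\xi_\lambda=\sum_{j_1+j_2\le N}\lambda^{j_1+j_2}\xi_{j_1}^*G_{\mu x}\xi_{j_2}+\sum_{j=1}^{N-1}\lambda^j\xi_j^*G_{\mu x}\cR_{N-j}+\cR_{N-1}^*G_{\mu x}\cR_0 .
\]
The operator $\jb P$ commutes with $e^{i\mu x\cdot P}$. In the last two terms, part 1 of Proposition~\ref{PropState} requires $N-\frac12$ and $N$ powers of $\jb P$ in total. By~\eqref{Mom}, these terms are at most $C\lambda^{N+1}\cN\|G\|_N$.

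Apply Proposition~\ref{PropShift} to the first sum. Then substitute $\mu=\lambda/(1+\lambda)$, multiply by $(1+\lambda)^n$, and expand again in $\lambda$. This gives the asserted expansions. For $n=2$, a logarithm at total order $j$ requires $j_1,j_2\ge2$ and $j\ge j_1+j_2+2$. Hence $j\ge6$, and its power is at most $j_1+j_2-3\le j-5$. The same count applies to the error, with $j=N+1$.

All coefficients are bounded by $C\cN\|G\|_N$, or by $C_\rho\|G\|_N$ in parts 2 and 3. Since $\|\Phi_\lambda(G)\|\le\|G\|$ and $\cN\ge1$, the estimates extend to $\lambda\ge10^{-2}$. The coefficients do not depend on $N$, by uniqueness of asymptotic expansions.

The term $\lambda^6\log\lambda$ arises only from $j_1=j_2=2$ and $l=4$, with $g=h_2f$ on both sides. Here $h_2=ic\ell_0\log k+{\rm const}$. Away from $x=0$ we have $\int e^{ip\cdot x}\log|p|\,dp=-2\pi|x|^{-2}$. Thus $m^{(2)}=-ic\ell_0f(0)|x|^{-2}$, and
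\[
\Gamma_{4,0}(t)=c^2\ell_0^2\,\rho(0,0)\int_{S^1}G_{t\omega}\,d\omega .
\]
The coefficient of $t^2$ in the last integral is $-\frac\pi2\sum_j[P_j,[P_j,G]]$. In~\eqref{Polar} it is multiplied by $\mu^2\int_{4\mu}^1dt/t=-\mu^2\log(4\mu)$. With $c=\pi\ell_0$, this gives $M_{6,1}$.
\end{proof}

\section{Optimality of the weights}\label{SecSharp}

We test the estimate on the coherent states $\chi_{Y,W}(X)=\pi^{-n/4}e^{iW\cdot X-|X-Y|^2/2}$. Let $\mathcal G(R,L)$ be the set of operators $|\chi_{Y,W}\rangle\langle\chi_{Y',W'}|$ with $|Y|,|Y'|\le R$ and $|W|,|W'|\le L$. For $R,L\ge1$, each such $G$ satisfies
\[
\|G\|_N\le C\big(w_N(L)+R^rL^{N-1}\big).
\]
The next theorem shows that any norm on $G$ for which~\eqref{MainIneq} holds must grow at least this fast on $\mathcal G(R,L)$. In this sense none of the weights in~\eqref{Gnorm} can be weakened.

\begin{theorem}\label{Sharp}
Let $n\in\{1,2,3\}$ and $N\ge2$. Let $\rho=|f\rangle\langle f|$, where $f\in C_c^\infty(\R^n\setminus\{0\})$ is a nonnegative radial function of $p$. Then the expansion contains no logarithms. Moreover, for all sufficiently large $R$ and $L$,
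\[
E_N(R,L):=\sup_{G\in\mathcal G(R,L)}\ \sup_{0<\lambda\le1/2}\frac{\|\epsilon_N(G,\lambda)\|}{\lambda^{N+1}}\ \asymp\ w_N(L)+R^rL^{N-1}.
\]
\end{theorem}

\begin{proof}
All the functions~\eqref{gdef} are now Schwartz functions. Parts 2 and 3 of Lemma~\ref{Moments} give
\begin{equation}\label{TBound}
\|T_a(H',t)\|\le C\|\jb X^{r_{|a|}}H'\|\qquad\text{for every }a .
\end{equation}
Taylor's formula therefore yields a pure power expansion and the upper bound. The coefficient of $\lambda^j$ in $\xi_\lambda^*G_{\mu x}\xi_\lambda$ is a combination of the operators $T_a(P^bGP^{b'},0)$ with $|a|\le j-2$ and $|b|+|b'|\le j-2$. Below, $\mathbf e$ is the first unit vector, and $c'$ denotes positive constants.

\smallskip\noindent\textbf{The momentum weight.}
Take $\chi=\chi_{0,0}$, $\chi'=\chi_{0,L\mathbf e}$ and $G=|\chi\rangle\langle\chi'|$. Let $\lambda=\tau/L$ with $\tau>0$ fixed and $L\to\infty$. We estimate $\langle\chi,\epsilon_N(G,\lambda)\chi'\rangle$ using Proposition~\ref{PropState}.

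The remainder from $B_\lambda^*G$ is $O(\lambda^{N+1})$. The term $\xi_\lambda^*G_{\mu x}\xi_\lambda$ is $O(\lambda^2L^{1/2})$, and its Taylor terms are $O(\lambda^jL^{j-2})$ by~\eqref{TBound}. Also $\lambda^j\langle\chi',B_j\chi'\rangle=O(\lambda^jL^{j-1})=O(\lambda)$. Hence
\begin{equation}\label{Test}
\langle\chi,\epsilon_N(G,\lambda)\chi'\rangle=(1+\lambda)^n\Big\langle\chi',\Big(B_\lambda-\sum_{j\le N}\lambda^jB_j\Big)\chi'\Big\rangle+O(\lambda^{3/2}).
\end{equation}

Let $n=1$, and choose $\tau$ with $f(\tau)>0$. In~\eqref{Bform} with $u=u'=\chi'$, the factors $\chi'$, $\rho$ and $-\operatorname{Im}s_\lambda$ are nonnegative. Restrict the integral to $\sigma=1$, $|P-L|\le1$ and $\lambda\le|p|\le\delta$, for a small fixed $\delta$. There $\rho\ge c'$ and $-\operatorname{Im}s_\lambda\ge c'\lambda/|p|$. So~\eqref{Test} has modulus at least $c'\lambda\log(1/\lambda)$.

Let $n=2,3$. Substituting $P=L\mathbf e+Q$ in~\eqref{Bform} and using dominated convergence gives
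\[
\lambda^{-1}\langle\chi',B_\lambda\chi'\rangle\to\mathsf b(\tau):=\int d\sigma\,dp\;h_1(|p|)\,e^{-|p-p'|^2/4}\rho(p+\tau\mathbf e,p'+\tau\mathbf e).
\]
In the same way, $\lambda^{j-1}\langle\chi',B_j\chi'\rangle\to\tau^{j-1}\mathsf b^{(j-1)}(0)/(j-1)!$. We have $\mathsf b(0)\ne0$. Since $\int e^{-|p-\sigma p|^2/4}d\sigma=O(|p|^{1-n})$, we also have $\mathsf b(\tau)=O(1/\tau)$ as $\tau\to\infty$. Thus $\mathsf b$ differs from its Taylor polynomial at some $\tau>0$. For this $\tau$, the modulus of~\eqref{Test} is at least $c'\lambda$.

In every dimension we obtain $E_N(R,L)\ge c'w_N(L)$. This completes the proof when $N\le n$.

\smallskip\noindent\textbf{The position weight.}
Let $N>n$, $\chi=\chi_{R\mathbf e,0}$, $\chi'=\chi_{R\mathbf e,L\mathbf e}$ and $G=|\chi\rangle\langle\chi'|$. Letting $\lambda\to0$ shows that $E_N(R,L)\ge\|M_{N+1}(G)\|$.

The terms of $M_{N+1}(G)$ that involve some $B_j$ are $O(L^N)$. Those with $|a|\le N-2$ are $O(R^{r-1}L^{N-1})$ by~\eqref{TBound}. The remaining term is
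\[
\frac1{(N-1)!}\int m^*\big((-ix\cdot\ad_P)^{N-1}G\big)\,m\,dx .
\]
Here $m(X,x)$ is the mean of the radial Schwartz function $g=h_1f$ over the sphere with center $X$ that passes through $x$. The part of highest degree in $L$ of $(-ix\cdot\ad_P)^{N-1}G$ is $(iLx_1)^{N-1}G$. By~\eqref{TBound}, the other parts contribute $O(R^rL^{N-2})$. Put $\widetilde m(x)=\int|\chi(X)|^2m(X,x)\,dX$. Taking the matrix element between $\chi$ and $\chi'$ gives
\begin{equation}\label{Lower}
E_N(R,L)\ge\frac{L^{N-1}}{(N-1)!}\Big|\int x_1^{N-1}|\widetilde m(x)|^2dx\Big|-C\big(L^N+R^{r-1}L^{N-1}+R^rL^{N-2}\big).
\end{equation}

Write $X=R\mathbf e+Z$. If $x_1<0$, every point $y$ of the sphere satisfies $|y|\ge|x-X|-|X|\ge|x_1|-2|Z|$. So the half-space $x_1<0$ contributes $O(1)$ to the integral in~\eqref{Lower}.

Next write $x=R\mathbf e+(R+t)\omega$ with $\omega\in S^{n-1}$. As $R\to\infty$, we have $|x-X|-|X|\to t-Z\cdot(\omega+\mathbf e)$, and near the origin the sphere converges to a hyperplane. Therefore
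\[
|S^{n-1}|\,R^{n-1}m(X,x)\to g_\flat\big(t-Z\cdot(\omega+\mathbf e)\big),
\]
where $g_\flat(s)$ is the integral of $g$ over a hyperplane at distance $|s|$ from the origin, and $g_\flat=g$ if $n=1$. For fixed $t$ and large $R$, the left side is bounded by $C\jb Z^{n-1}$. Hence $R^{n-1}\widetilde m(x)$ converges to a function $\Theta(t,\omega)$. For $\omega\ne-\mathbf e$, this limit is the convolution of $g_\flat\not\equiv0$ with a Gaussian, so it is not identically zero in $t$. Fatou's lemma gives
\[
\liminf_{R\to\infty}R^{n-N}\int_{x_1>0}x_1^{N-1}|\widetilde m|^2dx\ge\int(1+\omega_1)^{N-1}|\Theta(t,\omega)|^2\,dt\,d\omega>0 .
\]
Thus~\eqref{Lower} yields $E_N(R,L)\ge c'R^rL^{N-1}-CL^N$ for large $R$ and $L$. Together with $E_N(R,L)\ge c'w_N(L)$, this proves the lower bound.
\end{proof}

For $n=1$ and a pure Schwartz state $f$, the condition $\|\rho\|_{1,2}<\infty$ means $f(0)=f'(0)=0$. The first of these two conditions is not enough.

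\begin{proposition}\label{Infra}
Let $n=1$ and $\rho=|f\rangle\langle f|$, where $f$ is an odd Schwartz function with $f'(0)\ne0$. Let $G$ have rank one and a Schwartz kernel. For Schwartz functions $u,u'$, the matrix element $\langle u',\Phi_\lambda(G)u\rangle$ equals a quadratic polynomial in $\lambda$ plus
\[
2ic\,|f'(0)|^2\,\langle u',[G,P^2]u\rangle\,\lambda^3\log\lambda+O(\lambda^3).
\]
In particular, no expansion of the form~\eqref{Exp} has $\epsilon_2(G,\lambda)=O(\lambda^3)$.
\end{proposition}

\begin{proof}
Since $f$ is odd, $\Pi(u\otimes f)=\frac12f(p)\big(u(P)-u(P+2p)\big)$ vanishes to second order at $p=0$. Hence
\[
\Pi[u(P)f(p+\lambda K)]=p^2F_u+\lambda D_u ,
\]
where $F_u$ is a Schwartz function and $D_u$ is a Schwartz function that depends smoothly on $\lambda$. At $\lambda=p=0$ we have $D_u=f'(0)Pu(P)$.

By~\eqref{sRem}, $\xi_\lambda u=-i\lambda c|p|F_u+\lambda s_\lambda D_u+O(\lambda^2)$ in $L^2$, and $\|s_\lambda D_u\|=O(\lambda^{1/2})$. The function $|p|F_u$ has one derivative in $p$ in $L^2$. In the terms that contain it, we may therefore replace $G_{\mu x}$ by $G$ with a total error $O(\lambda^3)$. Since $G$ commutes with $p$ and $|ps_\lambda|\le C\lambda$, the cross terms are $O(\lambda^3)$. So $\langle\xi_\lambda u',G_{\mu x}\xi_\lambda u\rangle$ is a multiple of $\lambda^2$ up to $O(\lambda^3)$.

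Next, $\langle u',B_\lambda u\rangle=\langle p^2F_{u'}+\lambda D_{u'},\,s_\lambda(p^2F_u+\lambda D_u)\rangle$. By~\eqref{sRem}, the terms with a factor $p^4$ or $\lambda p^2$ are polynomials up to $O(\lambda^3)$. We have $\int_{-1}^1s_\lambda(|p|)\,dp=2ic\lambda\log\lambda+O(\lambda)$. The last term is therefore
\[
2ic|f'(0)|^2\langle Pu',Pu\rangle\,\lambda^3\log\lambda+O(\lambda^3).
\]
Insert these results in~\eqref{Exact}. The commutator $[G,P^2]$ is nonzero because $P^2$ has no eigenvectors.
\end{proof}

\appendix
\section{Operator inequalities and spherical means}

Let $Z,Z_1,Z_2\ge1$ be self-adjoint, let $H$ be bounded, and let $0\le\vartheta\le1$. The three-lines theorem gives the standard inequalities
\begin{equation}\label{Heinz}
\|Z^\vartheta HZ^{1-\vartheta}\|\le\|ZH\|^\vartheta\|HZ\|^{1-\vartheta},\qquad \|Z_1^\vartheta HZ_2^\vartheta\|\le\|Z_1HZ_2\|^\vartheta\|H\|^{1-\vartheta}.
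\end{equation}
In particular,
\begin{equation}\label{Mom}
\|\jb P^\alpha G\jb P^\beta\|\le\|\jb P^NG\|+\|G\jb P^N\|\le C\|G\|_N\qquad(\alpha,\beta\ge0,\ \alpha+\beta\le N).
\end{equation}

\begin{lemma}\label{Sphere}
Let $n=2,3$, $0\le\alpha\le\frac{n-1}2$ and $\beta>\alpha$. Every amplitude $m$ of $g$ satisfies
\[
\sup_X\|\jb x^\alpha m(X,\cdot)\|\le C\|\jb x^\beta g\| .
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be a sphere of radius $t$, and let $D=\max_\Sigma\jb y$. We claim that the mean of $\jb y^{-2\beta}$ over $\Sigma$ is at most $CD^{-2\alpha}$. If $t\le D/4$, this follows from $\jb y\ge D/2$ on $\Sigma$. Otherwise, for $1\le s\le D$, the fraction of $\Sigma$ on which $\jb y\le s$ is at most
\[
C(s/D)^{n-1}\le C(s/D)^{2\alpha}.
\]
Summing over dyadic $s$ proves the claim.

Now let $\Sigma$ be centered at $X$, and let $x\in\Sigma$. By the claim and the Cauchy--Schwarz inequality, $\jb x^{2\alpha}|m(X,x)|^2$ is at most $C$ times the mean of $\jb y^{2\beta}|g(y)|^2$ over $\Sigma$. Integration over $x$ finishes the proof.
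\end{proof}

\section{The operators $V_1$, $V_2$, $\vec A$ and the map $\varphi$}

We derive~\eqref{Lind} from~\eqref{Exact}. By definition $B_1=-iV_1$, which gives $M_1$. Since $\Pi$ is a projection, $\varphi(I)=c^2\,\cV[k^{2n-4},\rho]$. Write $K=\frac12(P+P')+\bar p$ with $\bar p=\frac12(p+p')$. Using $h_2=ick^{n-2}\zeta$, we find
\[
B_2=iV_1-\tfrac12\varphi(I)-iV_2-\tfrac i2\{\vec A,P\}-ic\,\cV[k^{n-2},\bar p\cdot\nabla_T\rho].
\]
We claim that $c\,\cV[k^{n-2},\bar p\cdot\nabla_T\rho]=-(n-1)V_1$.

For $n=1$, the left side is a multiple of $\int\operatorname{sgn}(p)\,\frac d{dp}\rho(p,p)\,dp=-2\rho(0,0)=0$. For $n=2,3$, the image of $|p|^{n-2}dp\,d\sigma$ under $(p,\sigma)\mapsto(p,p')$ is a constant multiple of $\delta(\bar p\cdot(p-p'))\,dp\,dp'$. At fixed $p-p'$, the variable $\bar p$ thus ranges over a linear subspace of dimension $n-1$, and $\nabla_T=\nabla_{\bar p}$. Integration by parts proves the claim for smooth compactly supported $f$. It extends to our states because both sides are continuous in $\|\jb p^2f\|+\|\jb p^2\nabla f\|$.

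The coefficient of $\lambda^2$ in $(1+\lambda)^nB_\lambda$ is therefore
\[
nB_1+B_2=-i\big(V_2+\tfrac12\{\vec A,P\}\big)-\tfrac12\varphi(I).
\]
The last term of~\eqref{Exact} contributes $\lambda^2\varphi(G)$, and the formula for $M_2$ follows.

\begin{thebibliography}{99}
\bibitem{AFFT} R.~Adami, R.~Figari, D.~Finco, A.~Teta, On the asymptotic behaviour of a quantum two-body system in the small mass ratio limit, \emph{J. Phys. A} \textbf{37} (2004), 7567--7580.
\bibitem{AHN} R.~Adami, M.~Hauray, C.~Negulescu, Decoherence for a heavy particle interacting with a light one: new analysis and numerics, \emph{Commun. Math. Sci.} \textbf{14} (2016); arXiv:1310.7199.
\bibitem{Solvable} S.~Albeverio, F.~Gesztesy, R.~H{\o}egh-Krohn, H.~Holden, \emph{Solvable Models in Quantum Mechanics}, Springer, 1988.
\bibitem{BS} J.~Br\"uning, R.~Seeley, Regular singular asymptotics, \emph{Adv. Math.} \textbf{58} (1985), 133--148.
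\bibitem{CCF} C.~Cacciapuoti, R.~Carlone, R.~Figari, Decoherence induced by scattering: a three-dimensional model, \emph{J. Phys. A} \textbf{38} (2005), 4933--4946.
\bibitem{Clark} J.~Clark, The reduced effect of a single scattering with a low-mass particle via a point interaction, \emph{J. Funct. Anal.} \textbf{256} (2009); arXiv:0807.5116.
\bibitem{Clark2} J.~Clark, An infinite-temperature limit for a quantum scattering process, arXiv:0801.0722.
\bibitem{DFT} D.~D\"urr, R.~Figari, A.~Teta, Decoherence in a two-particle model, \emph{J. Math. Phys.} \textbf{45} (2004); arXiv:quant-ph/0210199.
\bibitem{GF} M.~R.~Gallis, G.~N.~Fleming, Environmental and spontaneous localization, \emph{Phys. Rev. A} \textbf{42} (1990), 38--48.
\bibitem{GS} I.~M.~Gel'fand, G.~E.~Shilov, \emph{Generalized Functions, Vol.~1}, Academic Press, 1964.
\bibitem{HS} K.~Hornberger, J.~E.~Sipe, Collisional decoherence reexamined, \emph{Phys. Rev. A} \textbf{68} (2003), 012105.
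\bibitem{JZ} E.~Joos, H.~D.~Zeh, The emergence of classical properties through interaction with the environment, \emph{Z. Phys. B} \textbf{59} (1985), 223--243.
\end{thebibliography}

\end{document}
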